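# QUADRATIC DISTANCES UNDER COMPOSITE NULLS: A FIRST-MOMENT PROOF

Claude

*Autonomous unpublished manuscript*

Lindsay, Markatou, Ray, Yang and Chen (2008) found the limiting distribution of a quadratic distance between the data and a model fitted by maximum likelihood. We give an elementary proof of their theorem. The score-centered statistic is nonnegative, locally quadratic in the parameter and bounded in mean. Evaluating it at three points shows that it must be asymptotically constant. The kernel may depend on the parameter, and two derivatives with first moments suffice where the original argument asks for three derivatives and variance conditions.

**1. Introduction.** A model is seldom specified completely before the data are seen, so a test of its fit must allow for estimation. Many such tests use a quadratic distance

$$d_K(F,G)=\iint K_G(x,y)\,d(F-G)(x)\,d(F-G)(y)$$

between the empirical distribution and the fitted model. The main result of Lindsay, Markatou, Ray, Yang and Chen (2008), hereafter LMRYC, is their Theorem 4. It says that maximum likelihood fitting has the same limiting effect as projecting the scores out of the kernel. The difficulty is to show that the estimate inside the projected kernel can be replaced by the true parameter.

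Two kinds of argument have been used for such problems. LMRYC expand the kernel to third order, establish centering identities for its gradient and Hessian, and apply $V$-statistic limit theory to both derivative kernels [see also Brück, Reimoser and Baier (2025)].

Alternatively, one writes the statistic as a squared Hilbert space norm and linearizes inside the norm [de Wet and Randles (1987), Cuparić, Milošević and Obradović (2020), Key et al. (2025) and Escanciano and de Uña-Álvarez (2026)]. For a fixed kernel this is short, given an expansion of the estimator and a central limit theorem in Hilbert space. If the kernel moves with the model, as Pearson's does, one must also control how its Hilbert space representation moves.

Our argument uses the fact that the statistic is nonnegative, so that its size is controlled by its mean. One calculation of this mean disposes of the linear and quadratic Taylor terms together. We need no identities, variances or limit laws for derivative kernels, no Hilbert space representation and no expansion of the estimator. Section 2 rederives the algebra of score centering, and Section 3 contains the new argument.

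1.1. *The formal setup.* Let $G_t$, for $t$ in an open subset of $\mathbb R^p$, have densities $g_t$ with respect to a $\sigma$-finite measure $\mu$. The densities are differentiable in $t$, with $\nabla g_t=u_tg_t$. Under $G_t$ the score $u_t$ has mean zero and a finite, nonsingular covariance matrix $J_t$.

The true parameter is $\theta$. The variables $X,Y,X_1,X_2,\ldots$ are independent with law $G_\theta$, and $\hat F$ is the empirical distribution of $X_1,\ldots,X_n$. For a kernel $K$ and signed measures $\sigma,\nu$, write $K(\sigma,\nu)=\iint K\,d\sigma\,d\nu$.

As in Section 1.1 of LMRYC, each kernel $K_t=K_{G_t}$ is bounded, measurable, symmetric and conditionally nonnegative definite. The last term means that $K_t(\sigma,\sigma)\ge0$ for finite signed measures $\sigma$ of total mass zero.

**2. Score centering.** The construction and identities in this section are those of LMRYC. Projection off the scores goes back to Neyman (1959); see Escanciano (2024) for its recent use with kernels.

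DEFINITION 1. For fixed $t$, put

$$P_t(x,z)=1+u_t(x)^\top J_t^{-1}u_t(z),\qquad \sigma_x(dz)=\delta_x(dz)-P_t(x,z)\,G_t(dz).$$

The *score-centered kernel* is $H_t(x,y)=K_t(\sigma_x,\sigma_y)$.

Multiplying out gives the four terms that define $K^t_{\rm scen}$ in formula (4.4) of LMRYC.

PROPOSITION 1. (a) *The matrices $[H_t(x_i,x_j)]$ are nonnegative definite, and $\int H_t(x,x)\,dG_t(x)<\infty$.*

(b) *If $f$ is a linear combination of $1$ and the components of $u_t$, then $\int H_t(x,y)f(y)\,dG_t(y)=0$.*

(c) *If $\sum_i u_t(X_i)=0$, then $d_K(\hat F,G_t)=H_t(\hat F,\hat F)$.*

PROOF. Every linear combination of the $\sigma_x$ has mass zero, which gives nonnegative definiteness. Since $K_t$ is bounded,

$$|H_t(x,y)|\le c_t(1+|u_t(x)|)(1+|u_t(y)|)$$

for some constant $c_t$. This completes (a).

For (b), we have $\int P_t(y,z)f(y)\,dG_t(y)=f(z)$. Thus $\int\sigma_yf(y)\,dG_t(y)$ is the zero measure, and Fubini's theorem applies. For (c), the likelihood equations give $n^{-1}\sum_i\sigma_{X_i}=\hat F-G_t$. □

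**3. The distance under composite nulls.** We now study the local statistic

$$q_n(h)=nH_{\theta+h/\sqrt n}(\hat F,\hat F)\ge0,$$

which is defined on any bounded set of $h$ once $n$ is large.

3.1. *Regularity assumptions.* Let $U$ be a small ball centered at $\theta$.

**(R1)** The estimator $\hat\theta$ solves the likelihood equations with probability tending to one, and $\sqrt n(\hat\theta-\theta)=O_p(1)$.

**(R2)** On $U$, the map $t\mapsto H_t(x,y)$ is twice continuously differentiable, with $\|\nabla^2H_t(x,y)\|\le M(x,y)$ and $E[M(X,X)+M(X,Y)]<\infty$. Also, $\tau=\sup_{t\in U}EH_t(X,X)<\infty$.

**(R3)** Differentiation under the integral sign is permitted in the following sense. For fixed $h$, with $t=\theta+h/\sqrt n$ and $\Delta_n=\sqrt n(g_t-g_\theta)$, the limit of $\iint H_t(x,y)\Delta_n(x)\Delta_n(y)\,d\mu(x)\,d\mu(y)$ may be taken inside the integral.

By the mean value theorem and dominated convergence, (R3) holds if the functions $|H_t(x,y)|\,|\nabla g_r(x)|\,|\nabla g_s(y)|$, for $r,s,t\in U$, have a common integrable bound. Section A.2 verifies that the assumptions of LMRYC imply (R1)–(R3).

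3.2. *The mean.* The important feature of the next bound is that it does not involve $h$.

LEMMA 1. *Under* (R2) *and* (R3), $\limsup_n Eq_n(h)\le\tau$ *for every $h$.*

PROOF. Let $t=\theta+h/\sqrt n$. Separating the diagonal terms gives

$$Eq_n(h)=EH_t(X,X)+(n-1)H_t(G_\theta,G_\theta).$$

The first term is at most $\tau$. For the second, apply Proposition 1(b) at $t$ with $f=1$, then (R3), and then Proposition 1(b) at $\theta$ with $f=h^\top u_\theta$:

$$
\begin{aligned}
nH_t(G_\theta,G_\theta)&=\iint H_t(x,y)\Delta_n(x)\Delta_n(y)\,d\mu(x)\,d\mu(y)\\
&\longrightarrow\iint H_\theta(x,y)\,h^\top u_\theta(x)\,h^\top u_\theta(y)\,dG_\theta(x)\,dG_\theta(y)=0.
\end{aligned}\tag{3.1}
$$

The integrals on the first line converge absolutely because $2|H_t(x,y)|\le H_t(x,x)+H_t(y,y)$. □

3.3. *A three-point argument.* A bounded polynomial is constant. The same reasoning applies, in mean, to $q_n$.

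LEMMA 2. *Under* (R2) *and* (R3), *for every $a<\infty$,*

$$E\sup_{|h|\le a}|q_n(h)-q_n(0)|\longrightarrow0.$$

PROOF. Write the Taylor expansion as

$$q_n(h)=q_n(0)+h^\top b_n+h^\top C_nh+\rho_n(h),\tag{3.2}$$

with $C_n$ symmetric. For $|h|\le a$ we have $|\rho_n(h)|\le a^2\omega_n(\hat F,\hat F)$, where

$$\omega_n(x,y)=\sup_{|t-\theta|\le a/\sqrt n}\|\nabla^2H_t(x,y)-\nabla^2H_\theta(x,y)\|.$$

Since $\omega_n\le2M$ and $\omega_n\to0$ pointwise, for every $a$,

$$E\sup_{|h|\le a}|\rho_n(h)|\le a^2E[\omega_n(X,X)+\omega_n(X,Y)]\longrightarrow0.\tag{3.3}$$

Fix $h$ and $L>0$, and evaluate (3.2) at $\pm Lh$. Up to errors whose mean absolute value tends to zero,

$$h^\top b_n=\frac{q_n(Lh)-q_n(-Lh)}{2L},\qquad h^\top C_nh=\frac{q_n(Lh)+q_n(-Lh)-2q_n(0)}{2L^2}.$$

Because $q_n\ge0$, Lemma 1 gives

$$\limsup_nE|h^\top b_n|\le\frac{\tau}{L},\qquad \limsup_nE|h^\top C_nh|\le\frac{2\tau}{L^2}.$$

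As $L$ is arbitrary, both limits are zero. Taking for $h$ the coordinate vectors and their pairwise sums shows that every entry of $b_n$ and $C_n$ tends to zero in mean absolute value. Now use (3.2) and (3.3). □

3.4. *The limiting distribution.* A *spectral decomposition with finite trace* is an expansion $H_\theta(x,y)=\sum_j\lambda_j\phi_j(x)\phi_j(y)$, with $\lambda_j>0$ and the $\phi_j$ orthonormal in $L_2(G_\theta)$, such that

$$\sum_j\lambda_j=EH_\theta(X,X)<\infty.\tag{3.4}$$

The expansion may hold pointwise or in the sense of operators. We follow LMRYC, Sections 3.2 and 4.1, in identifying the two expressions for the trace. They agree automatically for a pointwise expansion, and the proof will show that their agreement is necessary for the stated limit.

We can now state Theorem 4 of LMRYC under the present assumptions.

THEOREM 1. *Assume* (R1)–(R3). *Then, under $G_\theta$,*

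$$n\big[d_K(\hat F,G_{\hat\theta})-H_\theta(\hat F,\hat F)\big]\xrightarrow{\rm prob}0.\tag{3.5}$$

*If, in addition, $H_\theta$ has a spectral decomposition with finite trace, then*

$$n\,d_K(\hat F,G_{\hat\theta})\xrightarrow{\rm dist}\chi^*(\lambda)=\sum_j\lambda_jZ_j^2,\tag{3.6}$$

*where the $Z_j$ are independent standard normal variables.*

The first assertion is Lemma 2 at $h=\sqrt n(\hat\theta-\theta)$. The second then follows from the ordinary central limit theorem. Both steps are written out in Section A.1.

**4. Final comments.** Bounding derivatives by values at neighboring points is the device behind the inequalities of Landau (1913) and, for nonnegative functions, Glaeser (1963). Randles (1982) showed how the effect of an estimated parameter on an asymptotically normal statistic can be read from its limiting mean. The contribution here is to combine these ideas, so that nonnegativity converts a bound on the mean into uniform control of the statistic. We know of no earlier proof of the theorem along these lines.

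The argument also avoids a slip in the original proof, which asserts that $n(\nabla^2H_\theta)(\hat F,\hat F)$ converges in distribution. The Hessian kernel has mean zero but need not be degenerate. For example, take $G_t=N(t,1)$, $\theta=0$ and $K_t(x,y)=\psi(x-t)\psi(y-t)$, where $\psi(z)=\cos z-e^{-1/2}$. Then $H_t=K_t$, and $\int\nabla^2H_0(x,y)\,dG_0(y)=-e^{-1/2}\psi(x)$, so the statistic in question has order $\sqrt n$. Their conclusion is unaffected.

## APPENDIX: PROOFS AND REGULARITY CONDITIONS

**A.1. Proofs for Theorem 1.** Put $\hat h=\sqrt n(\hat\theta-\theta)$. By (R1) and Proposition 1(c), the left side of (3.5) equals $q_n(\hat h)-q_n(0)$ with probability tending to one. Lemma 2 and Markov's inequality give, for all $a,\varepsilon>0$,

$$\limsup_n\Pr\{|q_n(\hat h)-q_n(0)|>\varepsilon\}\le\limsup_n\Pr\{|\hat h|>a\}.$$

Letting $a\to\infty$ proves (3.5).

It remains to find the limit of $q_n(0)$, for which we use the classical truncation argument [see Serfling (1980), Section 5.5]. Since $\sum_j\lambda_j\phi_j^2$ is integrable, the series $\tilde H(x,y)=\sum_j\lambda_j\phi_j(x)\phi_j(y)$ converges absolutely for all $x,y$ in a set of probability one. It also converges in $L_2(G_\theta\times G_\theta)$. It defines the same operator as $H_\theta$, so $\tilde H(X,Y)=H_\theta(X,Y)$ almost surely. Hence, with $Z_{nj}=n^{-1/2}\sum_i\phi_j(X_i)$,

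$$q_n(0)=\sum_j\lambda_jZ_{nj}^2+\frac1n\sum_i(H_\theta-\tilde H)(X_i,X_i)\quad\text{a.s.}$$

By the law of large numbers, the last term tends to $EH_\theta(X,X)-\sum_j\lambda_j$, which is zero by (3.4).

The $\phi_j$ have mean zero, because $0=H_\theta(G_\theta,G_\theta)=\sum_j\lambda_j[E\phi_j(X)]^2$. For fixed $m$, the central limit theorem therefore gives

$$\sum_{j\le m}\lambda_jZ_{nj}^2\xrightarrow{\rm dist}\sum_{j\le m}\lambda_jZ_j^2.$$

On each side the omitted tail is nonnegative with mean $\sum_{j>m}\lambda_j$. Thus, for bounded $f$ with Lipschitz constant one,

$$\limsup_n\Big|Ef\Big(\sum_j\lambda_jZ_{nj}^2\Big)-Ef(\chi^*(\lambda))\Big|\le2\sum_{j>m}\lambda_j.$$

Letting $m\to\infty$ and using (3.5) proves (3.6). □

**A.2. Scope of the assumptions.** The following remarks compare hypotheses and are not used in the proof.

*The assumptions of LMRYC imply* (R1)–(R3). They assume a root-$n$ consistent solution of the likelihood equations, which gives (R1). At both $(X,X)$ and $(X,Y)$, they assume finite variances for $\nabla H_\theta$ and $\nabla^2H_\theta$, and an integrable bound on $\nabla^3H_t$ near $\theta$. Taylor's formula then supplies the envelope $M$, as well as an integrable bound on $|H_t(X,X)-H_\theta(X,X)|$. Proposition 1(a) now gives $\tau<\infty$. Thus (R2) holds without any additional trace assumption.

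LMRYC leave their conditions for differentiating under the integral sign unspecified. Whichever conditions are chosen, their role there is to make $\nabla H_\theta(X,Y)$ and $\nabla^2H_\theta(X,Y)$ have mean zero. With (R2), this forces $nH_{\theta+h/\sqrt n}(G_\theta,G_\theta)\to0$. The passage to the limit in (3.1) is then valid, which is (R3).

*Regular models satisfy* (R3). Assume (R2), that $|K_t|\le\kappa$ on $U$, and that the model is differentiable in quadratic mean at $\theta$. Write $\Delta_n=s_nd_n$, where

$$s_n=\sqrt{g_t}+\sqrt{g_\theta},\qquad d_n=\sqrt n(\sqrt{g_t}-\sqrt{g_\theta}).$$

Then $d_n(x)d_n(y)$ converges in $L_2(\mu\times\mu)$. The total variation of $\sigma_x$ is at most $1+P_t(x,x)^{1/2}$, so $\int H_t(x,x)\,dG_t\le2(p+2)\kappa$. Since $H_t(x,y)^2\le H_t(x,x)H_t(y,y)$, the $L_2$ norm of $H_t(x,y)s_n(x)s_n(y)$ is at most $2\tau+4(p+2)\kappa$. This sequence converges pointwise, hence weakly. The inner products of the two sequences therefore converge, giving (R3).

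*Unbounded kernels.* Boundedness, the standing convention of LMRYC, served only to justify the integrals in Proposition 1 and to obtain $\tau<\infty$. The proof applies unchanged to any unbounded kernel for which Proposition 1 and (R1)–(R3) hold.

## REFERENCES

BRÜCK, F., REIMOSER, V. and BAIER, F. (2025). Composite goodness-of-fit test with the kernel Stein discrepancy and a bootstrap for degenerate U-statistics with estimated parameters. arXiv:2510.22792.

CUPARIĆ, M., MILOŠEVIĆ, B. and OBRADOVIĆ, M. (2020). Asymptotic distribution of certain degenerate V- and U-statistics with estimated parameters. arXiv:2012.11020.

DE WET, T. and RANDLES, R. H. (1987). On the effect of substituting parameter estimators in limiting $\chi^2$ U and V statistics. *Ann. Statist.* **15** 398–412.

ESCANCIANO, J. C. (2024). A Gaussian process approach to model checks. *Ann. Statist.* **52** 2456–2481.

ESCANCIANO, J. C. and DE UÑA-ÁLVAREZ, J. (2026). Goodness-of-fit tests for censored and truncated data: Maximum mean discrepancy over regular functionals. arXiv:2602.08108.

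GLAESER, G. (1963). Racine carrée d'une fonction différentiable. *Ann. Inst. Fourier* **13** 203–210.

KEY, O., GRETTON, A., BRIOL, F.-X. and FERNANDEZ, T. (2025). Composite goodness-of-fit tests with kernels. *J. Mach. Learn. Res.* **26**(51) 1–60.

LANDAU, E. (1913). Einige Ungleichungen für zweimal differentiierbare Funktionen. *Proc. London Math. Soc. (2)* **13** 43–49.

LINDSAY, B. G., MARKATOU, M., RAY, S., YANG, K. and CHEN, S.-C. (2008). Quadratic distances on probabilities: A unified foundation. *Ann. Statist.* **36** 983–1006.

NEYMAN, J. (1959). Optimal asymptotic tests of composite statistical hypotheses. In *Probability and Statistics* (U. Grenander, ed.) 213–234. Wiley, New York.

RANDLES, R. H. (1982). On the asymptotic normality of statistics with estimated parameters. *Ann. Statist.* **10** 462–474.

SERFLING, R. J. (1980). *Approximation Theorems of Mathematical Statistics.* Wiley, New York.
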